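\documentclass{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\FS}{\mathcal{F}_S(\vec r)}
\newcommand{\Basin}{\mathcal{B}}
\newcommand{\PP}{\mathscr{P}}

\title{Gradient Flow and Connectivity for Frames\\ with Prescribed Frame Operator and Norms}
\author{Claude}
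\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Caine, Needham and Shonkwiler showed that the gradient flow of a quartic energy carries every full spark frame to a Parseval frame with prescribed squared norms, provided that these are rational and admissible. They asked what happens for irrational norms, for non-admissible norms, and for other frame operators. We answer all three questions. For every positive definite target operator $S$ and every choice of norms, each critical point of the energy is a global minimizer or a strict saddle, and an open set of full measure flows to the global minimizers. For admissible norms, every full spark frame flows to a solution if and only if no prescribed squared norm exceeds the least eigenvalue of $S$. Along any trajectory that tends to a solution the energy is $O(t^{-2})$, an exponent which cannot be improved, and full spark frames converge exponentially strictly below the threshold. In the Parseval case we also compute the limiting norms for non-admissible data. As an application, we find the exact degree of connectivity of every space of real or complex frames with prescribed frame operator and positive norms, and we count the path components in the real case.
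\end{abstract}

\section{Introduction}

A \emph{frame} for $\K^d$, where $\K=\R$ or $\C$, is a list of vectors $f_1,\dots,f_n$ that spans $\K^d$. Its \emph{frame operator} is the positive definite map
\[
v\longmapsto \sum_{i=1}^n (f_i^*v)\,f_i ,
\]
and the frame is \emph{Parseval} when this map is the identity. If the numbers $f_i^*v$ are measurements of a signal $v$, then the frame operator records how sensitive the measurements are in each direction, and $\|f_i\|^2$ records the power spent on the $i$th one. A basic design problem is to find frames for which both are specified in advance.

The Schur--Horn theorem says when such frames exist. This paper is about two further questions: whether they can be found by descending the obvious least-squares energy, and what the space of all of them looks like. Our starting point is the work of Caine, Needham and Shonkwiler~\cite{CNS}, who studied both questions for Parseval frames.

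\paragraph{A Benedetto--Fickus theorem for arbitrary data (Theorem~\ref{thm:main}).}
Benedetto and Fickus~\cite{BF} proved that the frame potential has no spurious local minimizers on a product of spheres. Massey, Rios and Stojanoff~\cite{MRS} proved the same for the distance from the frame operator to an arbitrary target, again with the norms held fixed, and Chu~\cite{Chu} studied a gradient flow in which the spectrum is held fixed instead. In~\cite{CNS} neither constraint is imposed, and both are penalized by a \emph{total frame energy}. The main theorem there~\cite[Theorem~2.8]{CNS} says that if the target operator is the identity and the target squared norms $r_i$ are rational and admissible, then every full spark frame flows to a solution. Section~5 of that paper poses the problem of removing each of these three hypotheses.

Theorem~\ref{thm:main} removes them simultaneously for almost every initial matrix. For admissible data it also determines exactly when the stronger conclusion, convergence from \emph{every} full spark frame, remains true for a target operator $S$. The condition is
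\[
\max_i r_i\le \lambda_{\min}(S).
\]
This is automatic when $S$ is the identity. When it fails, every frame has a rotated copy that flows to a saddle point. The theorem also gives rates of convergence, and a formula for the limiting norms when $S$ is the identity and no solution exists.

When $S$ is the identity, the energy is the squared norm of a momentum map. The qualitative behavior of the flow is then an instance of the theory of Kirwan~\cite{Kirwan}, worked out for quivers by Harada and Wilkin~\cite{HW}, and rates for such flows appear in~\cite{Neeman,Woodward}. We therefore do not regard irrational norms alone as the main advance. For other $S$ the energy is not unitarily invariant, and above the threshold its basin of attraction contains no orbit of the unitary group at all. In particular, the basin is not a semistable set for the group used in~\cite{CNS}, and different arguments are needed.

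\paragraph{Connectivity of frame spaces (Theorems~\ref{thm:connectivity} and~\ref{thm:components}).}
Cahill, Mixon and Strawn~\cite{CMS} settled the frame homotopy problem for equal norm Parseval frames, and Needham and Shonkwiler~\cite{NS} showed that all nonempty complex frame spaces with prescribed frame operator and norms are connected. Sufficient conditions for connectedness over $\R$, and for the vanishing of higher homotopy groups, have been given in~\cite{CNS}, by Mare~\cite{Mare1,Mare2,Mare3}, and by Ballas, Karabatman, Needham and Shonkwiler~\cite{BKNS}. We locate the first nontrivial homotopy group for every $S$ and every admissible list of norms. Over $\R$ we show that the number of components is an explicit power of $2$, and that the components are distinguished by the signs of certain minors. This includes the characterization of connected spaces of real Parseval frames that was left open in~\cite{CNS}.

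\paragraph{Outline of the paper.}
Section~\ref{sec:energy} defines the energy and states the main theorem, which is proved in Section~\ref{sec:proof}. Section~\ref{sec:topology} contains the topological results and compares them with earlier ones. Section~\ref{sec:discussion} lists some questions that remain. None of the proofs depends on the results of~\cite{CNS}.

\section{The Total Frame Energy with a General Target}\label{sec:energy}

\subsection{Background and Notation}

Fix $1\le d\le n$ and write $[n]=\{1,\dots,n\}$. We regard $f_1,\dots,f_n$ as the columns of a matrix $F\in\K^{d\times n}$, so that the frame operator is $FF^*$. Matrices and vectors carry the real inner product $\langle X,Y\rangle=\operatorname{Re}\tr(X^*Y)$ and its norm. For $I\subset[n]$, let $F^I$ be the submatrix of columns indexed by $I$. The matrix $F$ is \emph{full spark} if $\rank F^I=\min\{|I|,d\}$ for all $I$. For a list of numbers $x_i$ we put $x(I)=\sum_{i\in I}x_i$. The word \emph{unitary} means orthogonal when $\K=\R$.

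Let $S$ be a positive definite $d\times d$ matrix over $\K$. After a unitary change of basis, which affects none of the questions above, we may assume that
\[
S=\diag(\lambda_1,\dots,\lambda_d),\qquad \lambda_1\ge\dots\ge\lambda_d>0 .
\]
Set $\lambda_j=0$ for $j>d$ and $\Lambda_k=\lambda_1+\dots+\lambda_k$. For a vector $\vec r\in\R_+^n$ of positive numbers, with decreasing rearrangement $r_{(1)}\ge\dots\ge r_{(n)}$, define
\[
\FS=\{F\in\K^{d\times n} : FF^*=S \text{ and } \|f_i\|^2=r_i\text{ for all }i\}.
\]

\begin{definition}
The vector $\vec r$ is \emph{admissible} if $r([n])=\Lambda_d$ and $r(I)\le\Lambda_{|I|}$ for all $I\subset[n]$.
\end{definition}

By the Schur--Horn theorem, $\FS$ is nonempty if and only if $\vec r$ is admissible; see~\cite{CL}. We also use the classical \emph{trace inequality}: if self-adjoint matrices $X,Y$ have eigenvalues $x_1\ge x_2\ge\cdots$ and $y_1\ge y_2\ge\cdots$, then $\tr(XY)\le\sum_j x_jy_j$.

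\subsection{Defining the Energy}

\begin{definition}
Fix any weights $w_1,\dots,w_n>0$. The \emph{total frame energy} is
\[
E(F)=\|FF^*-S\|^2+\sum_{i=1}^n w_i\bigl(\|f_i\|^2-r_i\bigr)^2 .
\]
\end{definition}

The energy of~\cite{CNS} is the case $S=\Id_d$, $w_i=1/(4r_i^2)$. To each $F$ we attach the residuals
\[
A=FF^*-S,\qquad b_i=w_i\bigl(r_i-\|f_i\|^2\bigr),\qquad B=\diag(b_1,\dots,b_n),\qquad R=AF-FB .
\]
Then $E=\|A\|^2+\sum_i b_i^2/w_i$. Expanding gives $E(F+\epsilon X)=E(F)+4\epsilon\langle R,X\rangle+\epsilon^2Q_F(X)+O(\epsilon^3)$, where
\begin{equation}\label{eq:hessian}
Q_F(X)=\|XF^*+FX^*\|^2+4\sum_i w_i\bigl(\operatorname{Re}(F^*X)_{ii}\bigr)^2+2\langle AX-XB,X\rangle .
\end{equation}
In particular $\nabla E=4R$. Substituting $FF^*=A+S$ and $\|f_i\|^2=r_i-b_i/w_i$ yields two identities:
\begin{align}
E&=\sum_i b_ir_i-\langle A,S\rangle+\langle R,F\rangle,\label{eq:energy}\\
RF^*-FR^*&=AS-SA.\label{eq:commutator}
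\end{align}

\subsection{Optimizing the Energy}

Let $F_t=\Gamma(F_0,t)$ be the solution of $\dot F=-\nabla E(F)$ starting at $F_0$. The sublevel sets of $E$ are compact, so $F_t$ exists and is bounded for $t\ge0$. Bounded gradient trajectories of real analytic functions converge~\cite{Loj}, so $F_t$ tends to a critical point $F_\infty$. Define the \emph{basin}
\[
\Basin=\{F_0\in\K^{d\times n} : F_\infty\text{ is a global minimizer of }E\}.
\]
For admissible $\vec r$, membership in $\Basin$ means that $F_\infty\in\FS$. Below, $x_+=\max\{x,0\}$.

\begin{thm}\label{thm:main}
Let $S$ be positive definite and let $\vec r\in\R_+^n$.
\begin{enumerate}[(a)]
\item Every critical point of $E$ with positive semidefinite Hessian is a global minimizer. The basin $\Basin$ is open and its complement has Lebesgue measure zero.
\item Suppose $\vec r$ is admissible. Then $\Basin$ contains every full spark frame if and only if $\max_i r_i\le\lambda_d$.
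\item Suppose $S=\Id_d$, with $\vec r$ admissible or not. Then $\Basin$ contains every full spark frame. The columns of every global minimizer satisfy
\begin{equation}\label{eq:norms}
\|f_i\|^2=\min\left\{\frac{1+w_ir_i}{1+w_i},\ \Bigl(r_i-\frac{\tau}{w_i}\Bigr)_+\right\},
\end{equation}
where $\tau>-1$ is any solution of
\begin{equation}\label{eq:tau}
\sum_{i=1}^n\min\left\{1,\frac{(r_i-\tau/w_i)_+}{1+\tau}\right\}=d .
\end{equation}
\item Suppose $\vec r$ is admissible and $F_0\in\Basin$. Then $E(F_t)=O(t^{-2})$ and $\|F_t-F_\infty\|=O(t^{-1/2})$. If $F_0$ is full spark and $\max_i r_i<\lambda_d$, then $F_\infty$ is full spark and both quantities decay exponentially.
\end{enumerate}
\end{thm}

Part (a) implies that $E$ never has a spurious local minimizer. It also applies to the iteration that one would run in practice.

\begin{cor}\label{cor:descent}
For each bounded set $\mathcal K\subset\K^{d\times n}$ there is $\eta_0>0$ with the following property. If $0<\eta<\eta_0$, then the iterates of $F\mapsto F-\eta\nabla E(F)$ converge to a global minimizer from almost every starting point in $\mathcal K$.
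\end{cor}

\subsection{A Rank Condition}

Part (b) is a special case of a statement about arbitrary initial matrices. For $0\le k\le d$, let $\underline\Lambda_k$ be the sum of the $k$ \emph{smallest} eigenvalues of $S$.

\begin{definition}
A matrix $F$ \emph{has property $\PP$} if $r(I)\le\underline\Lambda_{\rank F^I}$ for all $I\subset[n]$.
\end{definition}

\begin{thm}\label{thm:rotations}
Let $\vec r$ be admissible. Then $F_0$ has property $\PP$ if and only if $UF_0\in\Basin$ for every unitary $U$.
\end{thm}

For $S=\Id_d$ the flow commutes with unitary maps, so this identifies $\Basin$ itself. Property $\PP$ then reads $r(I)\le\rank F^I$. This is the semistability condition of~\cite[Theorem~4.1]{CNS}, which also occurs in Barthe's work on Brascamp--Lieb inequalities~\cite{Barthe}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first decide which critical points are minimizers, then relate the limit of a trajectory to its starting point, and finally estimate the speed of convergence.

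\subsection{Non-Minimizing Critical Points Are Strict Saddles}

Let $F$ be a critical point of rank $p$. Then $AF=FB$ and $F^*A=BF^*$, so $B$ commutes with $F^*F$ and $A$ preserves $\ker F^*$. Choose a common orthonormal eigenbasis $v_1,\dots,v_n$ of $B$ and $F^*F$ whose last $n-p$ members span $\ker F$. For $j\le p$ put $\sigma_j=\|Fv_j\|$ and $u_j=Fv_j/\sigma_j$. Let $u_{p+1},\dots,u_d$ be an orthonormal eigenbasis of $A$ on $\ker F^*$, and put $\sigma_j=0$ for $j>p$. We obtain
\begin{equation}\label{eq:normal}
F=\sum_{j\le p}\sigma_ju_jv_j^*,\qquad Au_j=a_ju_j,\qquad Bv_k=c_kv_k,\qquad a_j=c_j\ \text{ for } j\le p .
\end{equation}
Each $u_j$ is an eigenvector of $S=FF^*-A$, with eigenvalue $s_j=\sigma_j^2-a_j$.

The next proposition is what Kirwan's Morse theory~\cite{Kirwan} leads one to expect if $S$ is allowed to vary in its conjugacy class. We prove it by a direct computation, since we need the explicit conditions later.

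\begin{prop}\label{prop:landscape}
For a critical point $F$, the following are equivalent:
\begin{enumerate}[(i)]
\item $F$ is a global minimizer;
\item $Q_F$ is positive semidefinite;
\item both of these conditions hold:
\begin{enumerate}
\item[\textup{(M1)}] $c_k\le a_j$ whenever $p<k\le n$ and $j\le d$;
\item[\textup{(M2)}] $s_j\ge s_k$ whenever $j\le p$, $k\le d$ and $a_j>a_k$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Because $B$ is diagonal, $v_j$ and $v_k$ have disjoint supports when $c_j\ne c_k$, and then $v_jv_k^*$ has zero diagonal. For this reason the middle term of~\eqref{eq:hessian} vanishes for each matrix $X$ used below.

If $k>p$ and $c_k>a_j$, take $X=u_jv_k^*$. Then $XF^*=0$ and $Q_F(X)=2(a_j-c_k)<0$, a contradiction. This proves (M1). For (M2), let $j\le p$ and $\gamma=a_j-a_k>0$. If $k>p$, then $X=u_kv_j^*$ gives
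\[
0\le Q_F(X)=2(\sigma_j^2-\gamma)=2(s_j-s_k).
\]
If $k\le p$, then $X=x\,u_jv_k^*+y\,u_kv_j^*$ with $x,y\in\R$ gives
\[
\tfrac12Q_F(X)=(x\sigma_k+y\sigma_j)^2+\gamma(x^2-y^2).
\]
The determinant of this quadratic form is $\gamma(\sigma_j^2-\sigma_k^2-\gamma)=\gamma(s_j-s_k)$, and it must be nonnegative. So (iii) holds.

Now assume (iii). By (M2) we can order the indices $j\le p$ so that $a_j$ and $s_j$ are both nonincreasing. Order the remaining $u_j$ by decreasing $s_j$, and the remaining $v_k$ by decreasing $c_k$. If $j\le p<k\le d$, then $s_j\ge s_k$: this is (M2) when $a_j>a_k$, and otherwise $s_j>-a_j\ge-a_k=s_k$. Hence $s_j=\lambda_j$ for all $j\le d$. By (M1), $c_1\ge\dots\ge c_n$ and $c_j\le a_j$ for all $j\le d$.

Let $F'$ be any matrix, and let $\mu_1\ge\dots\ge\mu_d\ge0$ be the eigenvalues of $F'F'^*$. The trace inequality gives
\[
\|F'F'^*-S\|^2\ge\sum_{j\le d}(\mu_j-\lambda_j)^2,\qquad
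\sum_i b_i\|f_i'\|^2=\tr(BF'^*F')\le\sum_{j\le d}c_j\mu_j\le\sum_{j\le d}a_j\mu_j .
\]
Write $\mu_j-\lambda_j=a_j+(\mu_j-\sigma_j^2)$ and $\|f_i'\|^2-r_i=-b_i/w_i+(\|f_i'\|^2-\|f_i\|^2)$, and use $(x+y)^2\ge x^2+2xy$. The result is
\[
E(F')\ge E(F)+2\sum_j a_j(\mu_j-\sigma_j^2)-2\sum_i b_i\bigl(\|f_i'\|^2-\|f_i\|^2\bigr).
\]
Since $\sum_ja_j\sigma_j^2-\sum_ib_i\|f_i\|^2=\langle R,F\rangle=0$, the right side is at least $E(F)$.
\end{proof}

\subsection{Matrices with Property \texorpdfstring{$\PP$}{P} Flow to Solutions}

Let $A_t$ and $b_i(t)$ be the residuals of $F_t$, for $0\le t\le\infty$. Define invertible matrices $g_t$ by $\dot g_t=-4A_tg_t$ and $g_0=\Id_d$, and put $\beta_i(t)=4\int_0^tb_i$. Uniqueness for linear differential equations gives
\begin{equation}\label{eq:orbit}
F_t=g_tF_0\diag\bigl(e^{\beta_1(t)},\dots,e^{\beta_n(t)}\bigr).
\end{equation}
Thus $\rank F_t^I$ is constant for finite $t$. It can drop in the limit, but the initial ranks still constrain the limiting residuals. For $\alpha\in\R$, let $I_\alpha=\{i:b_i(\infty)>\alpha\}$, and let $P_\alpha$ be the spectral projection of $A_\infty$ for the eigenvalues greater than $\alpha$.

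\begin{lem}\label{lem:ranks}
If $\alpha$ is not an eigenvalue of $A_\infty$, then $\rank F_0^{I_\alpha}\le\rank P_\alpha$.
\end{lem}

\begin{proof}
We use Lyapunov's device of an indefinite quadratic form. Let $k=\rank F_0^{I_\alpha}$ and $H_t=\alpha\Id_d-A_t$. For $i\in I_\alpha$, the function
\[
y_i(t)=e^{4\alpha t}g_tf_i(0)=e^{4\alpha t-\beta_i(t)}f_i(t)
\]
solves $\dot y=4H_ty$. It tends to zero because $f_i(t)$ is bounded and $\beta_i(t)/t\to4b_i(\infty)>4\alpha$. These functions span a $k$-dimensional space of solutions, all tending to zero.

Since $H_\infty$ is invertible and $H_t\to H_\infty$, there is $T$ such that every solution satisfies
\[
\frac{d}{dt}\langle H_\infty y,y\rangle=8\langle H_\infty y,H_ty\rangle\ge0\qquad\text{for }t\ge T.
\]
A solution tending to zero must therefore have $\langle H_\infty y(T),y(T)\rangle\le0$. So the invertible self-adjoint matrix $H_\infty$ is negative semidefinite on a $k$-dimensional subspace, and it has at least $k$ negative eigenvalues. The number of these is $\rank P_\alpha$.
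\end{proof}

\begin{prop}\label{prop:sufficient}
If $\vec r$ is admissible and $F_0$ has property $\PP$, then $F_\infty\in\FS$.
\end{prop}

\begin{proof}
Choose $\alpha_0$ below every $b_i(\infty)$ and every eigenvalue of $A_\infty$. Then
\[
\sum_i b_i(\infty)r_i=\alpha_0\,r([n])+\int_{\alpha_0}^\infty r(I_\alpha)\,d\alpha,
\qquad A_\infty=\alpha_0\Id_d+\int_{\alpha_0}^\infty P_\alpha\,d\alpha .
\]
Since $r([n])=\tr S$ and $R=0$ at $F_\infty$, identity~\eqref{eq:energy} becomes
\[
E(F_\infty)=\int_{\alpha_0}^\infty\bigl(r(I_\alpha)-\tr(P_\alpha S)\bigr)\,d\alpha .
\]
For all but finitely many $\alpha$, property $\PP$ and Lemma~\ref{lem:ranks} give $r(I_\alpha)\le\underline\Lambda_{\rank P_\alpha}$. The trace inequality for $P_\alpha$ and $-S$ gives $\underline\Lambda_{\rank P_\alpha}\le\tr(P_\alpha S)$. Hence $E(F_\infty)\le0$.
\end{proof}

\subsection{Without Property \texorpdfstring{$\PP$}{P}, Some Rotation Fails}

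The converse has a topological proof.

\begin{proof}[Proof of Theorem~\ref{thm:rotations}]
Property $\PP$ is unchanged by $F_0\mapsto UF_0$, so Proposition~\ref{prop:sufficient} gives one direction. For the other, suppose that $r(I)>\underline\Lambda_k$ with $k=\rank F_0^I$. Let $W$ be the span of the last $k$ coordinate vectors, and let $Z$ be the closed set of matrices whose columns indexed by $I$ lie in $W$. A matrix in $Z\cap\FS$ would give $r(I)\le\tr(P_WS)=\underline\Lambda_k$, where $P_W$ is the orthogonal projection onto $W$. So $E$ has no zero on $Z$. As $E$ is proper, $E\ge\epsilon$ on $Z$ for some $\epsilon>0$.

Let $K$ be the unitary group of $\K^d$, and suppose that $UF_0\in\Basin$ for all $U\in K$. The open sets $\{U:E(\Gamma(UF_0,t))<\epsilon\}$ increase with $t$ and cover $K$, so one of them, say for $t=T$, is all of $K$. Let $\phi_t(U)$ be the column span of $\Gamma(UF_0,t)^I$. By~\eqref{eq:orbit} this always has dimension $k$, so $\phi_t$ is a homotopy of maps from $K$ to the Grassmannian of $k$-planes in $\K^d$. By the choice of $T$, the map $\phi_T$ omits $W$.

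On the other hand, $\phi_0$ is an orbit map for a transitive action of $K$, so it is a fiber bundle. By homotopy lifting there is a homotopy $\psi_t:K\to K$ with $\psi_0=\mathrm{id}$ and $\phi_t=\phi_0\circ\psi_t$. A self-map of a closed manifold that is homotopic to the identity is surjective, since it has nonzero degree mod $2$ on each component. Hence $\phi_T$ is surjective, a contradiction.
\end{proof}

\subsection{The Parseval Target with Arbitrary Norms}

In this subsection $S=\Id_d$. In the normal form~\eqref{eq:normal} we then have $s_j=1$ and $a_j=\sigma_j^2-1$. So (M2) always holds, and $a_j\ge-1$ with equality exactly when $j>p$.

\begin{prop}\label{prop:parseval}
If $S=\Id_d$, then every full spark frame $F_0$ lies in $\Basin$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:landscape} it is enough to check (M1) at $F_\infty$. Suppose $c_k>\min_ja_j$ for some $k>p$, and choose $\alpha$ strictly between these numbers and not an eigenvalue of $A_\infty$. Then $\rank P_\alpha\le d-1$. Every $j$ with $a_j>\alpha$ satisfies $j\le p$, and hence $c_j>\alpha$. Counting $c_k$ as well, we get $|I_\alpha|\ge\rank P_\alpha+1$. Since $F_0$ is full spark, $\rank F_0^{I_\alpha}\ge\rank P_\alpha+1$, which contradicts Lemma~\ref{lem:ranks}.
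\end{proof}

\begin{prop}\label{prop:formula}
Let $S=\Id_d$, let $F$ be a global minimizer, and let $\tau$ be the least eigenvalue of $A$. Then $\tau>-1$, and \eqref{eq:norms} and~\eqref{eq:tau} hold. Each column with $r_i-\tau/w_i>1+\tau$ is orthogonal to all other columns, and $FF^*$ acts as the scalar $1+\tau$ on the orthogonal complement of these columns. All solutions of~\eqref{eq:tau} in $(-1,\infty)$ give the same values in~\eqref{eq:norms}.
\end{prop}

\begin{proof}
Put $L=\{i:b_i>\tau\}$ and $h_i=(1+w_ir_i)/(1+w_i)$. By (M1), the span of the coordinate vectors $e_i$, $i\in L$, equals the span of the $v_j$ with $j\le p$ and $a_j>\tau$. On this space $F^*F=\Id_n+B$. So for $i\in L$ the column $f_i$ is orthogonal to the others and $\|f_i\|^2=1+b_i$, which means $\|f_i\|^2=h_i$. Also $r_i-\tau/w_i>\|f_i\|^2>1+\tau$ for these $i$. The columns indexed by $L$ span the same space as the $u_j$ with $a_j>\tau$. Thus $FF^*$ acts as $1+\tau$ on their orthogonal complement, which contains the remaining columns. It follows that
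\begin{equation}\label{eq:rest}
\|f_i\|^2\le1+\tau\quad(i\notin L),\qquad \sum_{i\notin L}\|f_i\|^2=(d-|L|)(1+\tau).
\end{equation}

Let $i\notin L$. If $f_i\ne0$, then $Af_i=b_if_i$ forces $b_i=\tau$. If $f_i=0$, then $w_ir_i=b_i\le\tau$. In both cases $\|f_i\|^2=(r_i-\tau/w_i)_+$. Hence $L=\{i:r_i-\tau/w_i>1+\tau\}$. If $\tau=-1$, then $L=[n]$, so $F$ has $n\ge d$ nonzero orthogonal columns and $FF^*$ is invertible, a contradiction. So $\tau>-1$, and~\eqref{eq:rest} gives~\eqref{eq:tau}. For any value of $\tau$, the number $h_i$ is a weighted average of $1+\tau$ and $r_i-\tau/w_i$. This shows that the minimum in~\eqref{eq:norms} takes the value found above, both for $i\in L$ and for $i\notin L$.

Finally, each summand in~\eqref{eq:tau} is nonincreasing in $\tau$, and is strictly decreasing where its value lies in $(0,1)$. If there are two solutions, then each summand equals $1$ at both or $0$ at both. Formula~\eqref{eq:norms} correspondingly gives $h_i$ at both or $0$ at both.
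\end{proof}

\subsection{Rates of Convergence}

We next prove a \L ojasiewicz inequality with an explicit exponent. The exponent is the one Neeman obtained for linear torus actions~\cite{Neeman}.

\begin{prop}\label{prop:loj}
If $\vec r$ is admissible, there are $\epsilon_0,\theta>0$ such that $\|\nabla E(F)\|^2\ge\theta E(F)^{3/2}$ whenever $E(F)\le\epsilon_0$.
\end{prop}

\begin{proof}
Assume $0<E(F)\le1$. Implied constants depend only on $S$, $\vec r$ and the weights; in particular $\|F\|=O(1)$. Let $m$ be the largest absolute value of an eigenvalue of $A$ or $B$, so that $m^2\asymp E(F)$. Put $\delta=\|R\|/m$. We must show that $m=O(\delta^2)$ when $m$ is small.

Choose a sign $\varsigma$ such that $m$ is an eigenvalue of $\varsigma A$ or $\varsigma B$. The interval $(0,m)$ contains an open interval of length $m/(n+d)$ in which neither matrix has an eigenvalue. Let $P$ and $\Pi$ be the spectral projections of $\varsigma A$ and $\varsigma B$ for the eigenvalues above this gap. Then $\Pi$ is the coordinate projection onto some $I\subset[n]$. Consider
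\[
\Theta=\tr(PA)+\sum_{i\in I}\frac{b_i}{w_i}
=\bigl(\|PF\|^2-\|F\Pi\|^2\bigr)+r(I)-\tr(PS).
\]
The first expression exhibits $\varsigma\Theta$ as a sum of at most $n+d$ positive terms of size $O(m)$, one of which is $m$ or $m/w_i$. So $|\Theta|\asymp m$.

If $Au=au$ and $Bv=cv$, then $u^*Rv=(a-c)\,u^*Fv$. Because of the gap, $PF(\Id_n-\Pi)$ and $(\Id_d-P)F\Pi$ are both $O(\delta)$. Therefore
\[
\|PF\|^2-\|F\Pi\|^2=\|PF(\Id_n-\Pi)\|^2-\|(\Id_d-P)F\Pi\|^2=O(\delta^2).
\]
The same argument applied to~\eqref{eq:commutator} gives $PS(\Id_d-P)=O(\delta)$, so $PS-SP=O(\delta)$. Divide $P$ into blocks according to the distinct eigenvalues of $S$. The off-diagonal blocks are then $O(\delta)$. Since $P^2=P$, each diagonal block $D$ satisfies $D-D^2=O(\delta^2)$, so each eigenvalue of $D$ is within $O(\delta^2)$ of $0$ or $1$. Hence $\tr(PS)=\lambda(J)+O(\delta^2)$ for some $J\subset[d]$, and
\[
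\Theta-\bigl(r(I)-\lambda(J)\bigr)=O(\delta^2).
\]
The difference $r(I)-\lambda(J)$ takes finitely many values. For small $m$ it is either zero or at least $2|\Theta|$ in absolute value. In both cases $|\Theta|=O(\delta^2)$, as required.
\end{proof}

Suppose $E(F_0)\le\epsilon_0$. While $E>0$, the proposition and $\dot E=-\|\nabla E\|^2$ give $\frac{d}{dt}E^{-1/2}\ge\theta/2$ and $-\frac{d}{dt}E^{1/4}\ge\frac14\sqrt\theta\,\|\dot F\|$. Integrating, we find
\begin{equation}\label{eq:rates}
E(F_t)\le\frac{4}{\theta^2t^2},\qquad \|F_t-F_\infty\|\le\frac{4}{\sqrt\theta}\,E(F_t)^{1/4}.
\end{equation}

\begin{prop}\label{prop:exponential}
Let $\vec r$ be admissible with $\max_ir_i<\lambda_d$, and let $F_0$ be full spark. If $F_\infty\in\FS$, then $F_\infty$ is full spark and $E(F_t)$ decays exponentially.
\end{prop}

\begin{proof}
Since $r([n])\ge d\lambda_d$, we have $n>d$. For $|I|=d$, equation~\eqref{eq:orbit} gives
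\begin{equation}\label{eq:minors}
\det F_t^I=e^{\beta(I)}\det g_t\,\det F_0^I .
\end{equation}
Choose a sequence $t\to\infty$ along which the order of the $\beta_i(t)$ is constant, and relabel so that $\beta_1\ge\dots\ge\beta_n$. The last column of $F_\infty$ is nonzero, so $\det F_\infty^I\ne0$ for some $I\ni n$. The columns of $F_\infty$ other than the first have frame operator $S-f_1f_1^*$, which is positive definite. So $\det F_\infty^{I'}\ne0$ for some $I'\not\ni1$. As $\det F_t^{[d]}$ is bounded, \eqref{eq:minors} shows that the left sides of
\[
\beta(I)-\beta([d])\le\beta_n-\beta_d,\qquad \beta(I')-\beta([d])\le\beta_{d+1}-\beta_1
\]
are bounded below along the sequence. Thus $\beta_1-\beta_n\le(\beta_1-\beta_{d+1})+(\beta_d-\beta_n)$ is bounded. The ratio of any two maximal minors of $F_t$ is then bounded along the sequence, and so no maximal minor of $F_\infty$ vanishes.

Let $\mathcal L$ be the space of pairs $(A',B')$ with $A'$ self-adjoint, $B'=\diag(b_i')$ real, and $\tr A'+\sum_ib_i'/w_i=0$. Since $r([n])=\tr S$, the residuals of every matrix lie in $\mathcal L$. Suppose $(A',B')\in\mathcal L$ and $A'F_\infty=F_\infty B'$. Then $A'$ has $d+1$ eigenvectors, any $d$ of which form a basis. So $A'$ is a scalar, $B'$ is the same scalar, and the scalar is zero by the definition of $\mathcal L$. The linear map $(A',B')\mapsto A'F-FB'$ on $\mathcal L$ is therefore injective at $F=F_\infty$, and it is uniformly bounded below for nearby $F$. This gives $\|\nabla E\|^2\ge\theta'E$ near $F_\infty$ for some $\theta'>0$, so $\dot E\le-\theta'E$ for large $t$.
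\end{proof}

\begin{remark}
The exponent in $E(F_t)=O(t^{-2})$ cannot be improved, even for full spark frames at the threshold. Let $S=\Id_d$ and $n>d$, and take $\vec r$ admissible with $r_1=1$. In any solution $f_1$ is orthogonal to the other columns, so no solution is full spark. By~\eqref{eq:minors},
\[
\frac{d}{dt}\log|\det F_t^I|=4\bigl(b(I)-\tr A\bigr)=O(\sqrt E).
\]
A full spark trajectory converges to a solution, so it must have $\int_0^\infty\sqrt{E(F_t)}\,dt=\infty$. Hence $E(F_t)$ is not $O(t^{-2-\epsilon})$ for any $\epsilon>0$.
\end{remark}

\subsection{Completing the Proof}

We need the following consequence of the center-stable manifold theorem, due to Lee et al.~\cite[Theorem~2]{Lee}. Let $\Phi$ be a $C^1$ self-map of an open subset of Euclidean space whose derivative is everywhere invertible. Then the set of points whose iterates converge to a fixed point at which $D\Phi$ has an eigenvalue of modulus greater than $1$ has measure zero.

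\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) The first claim is Proposition~\ref{prop:landscape}. The map $\Phi=\Gamma(\cdot,1)$ has invertible derivative, which equals $\exp(-\operatorname{Hess}E)$ at a critical point. At a non-minimizing critical point this has an eigenvalue greater than $1$. So the complement of $\Basin$ is null by the result just quoted. A polynomial has finitely many critical values, so there is $e>\min E$ with no critical value in $(\min E,e)$. Then $\Basin=\bigcup_{t\ge0}\{F_0:E(F_t)<e\}$ is open.

(b) If $\max_ir_i\le\lambda_d$, then $r(I)\le|I|\lambda_d\le\underline\Lambda_{|I|}$ for $|I|<d$, and $r(I)\le\underline\Lambda_d$ for all $I$. So every full spark frame has property $\PP$ and lies in $\Basin$. If some $r_i>\lambda_d$, then $I=\{i\}$ shows that no matrix has property $\PP$. By Theorem~\ref{thm:rotations}, each full spark frame has a unitary image outside $\Basin$, and that image is again full spark.

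(c) This is Propositions~\ref{prop:parseval} and~\ref{prop:formula}.

(d) A trajectory in $\Basin$ enters $\{E\le\epsilon_0\}$ in finite time, after which~\eqref{eq:rates} applies. The last claim follows from Proposition~\ref{prop:exponential} and the second inequality in~\eqref{eq:rates}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:descent}]
Choose $e$ so that the bounded open set $\mathcal X=\{E<e\}$ contains $\mathcal K$. Let $C$ bound the gradient and the Hessian of $E$ on the $1$-neighborhood of $\mathcal X$, and take $\eta_0=1/C$. For $\eta<\eta_0$ the map $\Phi(F)=F-\eta\nabla E(F)$ has invertible derivative on $\mathcal X$, and Taylor's theorem gives $E(\Phi(F))\le E(F)-\frac\eta2\|\nabla E(F)\|^2$. In particular $\Phi(\mathcal X)\subset\mathcal X$. For an analytic function, bounded gradient iterates satisfying such a descent inequality converge to a single point~\cite{AMA}. The limit is fixed by $\Phi$, so it is critical. At a non-minimizing critical point $D\Phi$ has an eigenvalue greater than $1$, and we conclude as in (a).
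\end{proof}

\section{Topological Applications}\label{sec:topology}

From now on $\vec r$ is admissible. As in~\cite{CNS}, the plan is to replace $\FS$ by the complement of an algebraic set. We have no algebraic description of $\Basin$ for general $S$, so we use the gradient flow only near $\FS$ and a second flow elsewhere.

\subsection{An Algebraic Model for \texorpdfstring{$\FS$}{the Frame Space}}

Let $F^{k,I}$ consist of the first $k$ rows of $F^I$, and define the set of \emph{pivot rows}
\[
J(F,I)=\{k\in[d]:\rank F^{k,I}>\rank F^{k-1,I}\}.
\]
With $\nu_k=\lambda_k-\lambda_{k+1}\ge0$, summation by parts gives $\lambda(J(F,I))=\sum_{k=1}^d\nu_k\rank F^{k,I}$.

\begin{definition}
A matrix $F$ is \emph{semistable} if $r(I)\le\lambda(J(F,I))$ for all $I\subset[n]$. We write $\mathcal S$ for the set of semistable matrices and $\mathcal U$ for its complement.
\end{definition}

The set $\mathcal U$ is a finite union of sets defined by upper bounds on ranks, so it is real algebraic, and $\mathcal S$ is open. If $F\in\FS$, then $G=S^{-1/2}F$ has orthonormal rows, so its submatrices have operator norm at most $1$. Hence
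\[
r(I)=\sum_k\nu_k\|G^{k,I}\|^2\le\sum_k\nu_k\rank F^{k,I},
\]
and $\FS\subset\mathcal S$.

The next proof borrows two ideas from operator scaling: triangular scalings and leading minors, used by Franks~\cite{Franks} for non-scalar targets, and the control of a continuous flow by determinants, as in Kwok, Lau, Lee and Ramachandran~\cite{KLLR}.

\begin{prop}\label{prop:model}
The inclusion $\FS\subset\mathcal S$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Choose $0<\epsilon\le\epsilon_0$ so that $\mathcal N=\{E<\epsilon\}$ lies in $\mathcal S$. By~\eqref{eq:rates} the gradient flow converges uniformly on $\mathcal N$, so it gives a strong deformation retraction of $\mathcal N$ onto $\FS$. It remains to compare $\mathcal N$ with $\mathcal S$.

Define a skew-adjoint matrix $\Omega$ by $\Omega_{jk}=\sgn(j-k)A_{jk}$. Then $A+\Omega$ is lower triangular with the same diagonal as $A$. For the rest of this proof, $F_t$ denotes a solution of
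\begin{equation}\label{eq:triangular}
\dot F=-(A+\Omega)F+FB=-R-\Omega F.
\end{equation}
By~\eqref{eq:commutator},
\[
\langle R,\Omega F\rangle=\tfrac12\langle AS-SA,\Omega\rangle=\sum_{j>k}(\lambda_k-\lambda_j)|A_{jk}|^2\ge0 .
\]
So $E$ is nonincreasing along~\eqref{eq:triangular}, and solutions are bounded and exist for all $t\ge0$. As before, $F_t=g_tF_0\diag(e^{\beta_i})$, where now $\beta_i=\int_0^tb_i$ and $g_t$ is lower triangular with diagonal entries $\exp(-\int_0^tA_{jj})$. The flow therefore preserves the rank of each $F^{k,I}$, and hence preserves $\mathcal S$. Moreover, the minors of $F_t$ are bounded, so there is a constant $C$ independent of $t$ such that
\begin{equation}\label{eq:minorbound}
\beta(I)\le C+\int_0^t\sum_{j\le k}A_{jj}\qquad\text{whenever }|I|=k\text{ and }\det F_0^{k,I}\ne0 .
\end{equation}

Let $F_0\in\mathcal S$. Taking $I=[n]$ shows that $F_0$ has rank $d$. Fix $t$ and label the columns so that $\beta_1\ge\dots\ge\beta_n$. For $k\in[d]$ let
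\[
I_k=\{i:\rank F_0^{k,[i]}>\rank F_0^{k,[i-1]}\}.
\]
Then $|I_k|=k$ and $\det F_0^{k,I_k}\ne0$. Put $x_i=\sum_{k:\,i\in I_k}\nu_k$. Semistability gives $x([i])=\sum_k\nu_k\rank F_0^{k,[i]}\ge r([i])$, with equality for $i=n$. By summation by parts and~\eqref{eq:minorbound},
\[
\sum_ir_i\beta_i\le\sum_ix_i\beta_i=\sum_k\nu_k\beta(I_k)\le\lambda_1C+\int_0^t\langle A,S\rangle .
\]
Since $\frac{d}{dt}\|F\|^2=-2\langle R,F\rangle$, integrating~\eqref{eq:energy} now gives $\int_0^tE\le\lambda_1C+\frac12\|F_0\|^2$. As $E$ is nonincreasing, $E(F_t)\to0$.

Thus~\eqref{eq:triangular} preserves $\mathcal S$ and $\mathcal N$, and carries each compact subset of $\mathcal S$ into $\mathcal N$ in finite time. Every map $(D^j,\partial D^j)\to(\mathcal S,\mathcal N)$, $j\ge0$, is therefore homotopic through maps of pairs to a map into $\mathcal N$. So $\mathcal N\subset\mathcal S$ is a weak homotopy equivalence. Both spaces are manifolds, and Whitehead's theorem finishes the proof.
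\end{proof}

\subsection{The First Nontrivial Homotopy Group}

For $I\subset[n]$ and $J\subset[d]$ with $|J|\le|I|$, let $Z_{I,J}=\{F:J(F,I)=J\}$. Put $m=|I|$ and $\ell=|J|$. A point of $Z_{I,J}$ is specified by the columns outside $I$, by $\ell$ linearly independent pivot rows of $F^I$, and by the coefficients expressing each other row $k$ of $F^I$ in terms of the $|J\cap[k]|$ pivot rows above it. So $Z_{I,J}$ is a nonempty submanifold, whose codimension over $\K$ is
\begin{equation}\label{eq:codim}
\chi(m,J)=\sum_{k\in[d]\setminus J}\bigl(m-|J\cap[k]|\bigr)
=(d-\ell)(m-\ell)+\#\{(k,j):k\in[d]\setminus J,\ j\in J,\ k<j\}.
\end{equation}
The set $\mathcal U$ is the union of the $Z_{I,J}$ with $r(I)>\lambda(J)$. Its codimension over $\K$ is therefore exactly
\[
\kappa=\min\bigl\{\chi(m,J): J\subset[d],\ |J|\le m\le n,\ r_{(1)}+\dots+r_{(m)}>\lambda(J)\bigr\}.
\]
Taking $J=\emptyset$ and $m=1$ gives $\kappa\le d$, and $\kappa\ge1$ because $\mathcal U$ is a proper algebraic subset. As usual, a space is \emph{$j$-connected} if it is nonempty and its homotopy groups vanish in degrees $0,\dots,j$.

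\begin{thm}\label{thm:connectivity}
Let $q=\kappa$ if $\K=\R$ and $q=2\kappa$ if $\K=\C$. Then $\FS$ is $(q-2)$-connected, and $\widetilde H^{q-1}(\FS;\Z/2)\ne0$. In particular, $\FS$ is not $(q-1)$-connected.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:model} we may work with $\mathcal S=\R^M\setminus\mathcal U$, where $M=\dim_\R\K^{d\times n}$. A map from a sphere of dimension at most $q-2$ to $\mathcal S$ is homotopic to a smooth one, which extends to a smooth map from a disk of dimension at most $q-1$ to $\R^M$. Almost every translate of this disk misses the finitely many submanifolds making up $\mathcal U$. A small such translate shows that the original map is null-homotopic in $\mathcal S$.

A real algebraic set of dimension $e$ has a nonzero fundamental class in Borel--Moore homology $H_e^{\mathrm{BM}}$ with coefficients in $\Z/2$; see~\cite{BH} or~\cite[Chapter~11]{BCR}. With these coefficients, Alexander duality gives
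\[
0\ne H^{\mathrm{BM}}_{M-q}(\mathcal U)\cong H^q(\R^M,\mathcal S)\cong\widetilde H^{q-1}(\mathcal S).\qedhere
\]
\end{proof}

\subsection{Counting the Real Components}

\begin{definition}
A set $I\subset[n]$ of size $k$, where $1\le k\le d$, is \emph{heavy} if $r(I)>\Lambda_{k-1}+\lambda_{k+1}$. For any set $I$ of size $k\le d$ we write $\Delta_I(F)=\det F^{k,I}$.
\end{definition}

Heavy sets index the pieces of $\mathcal U$ of codimension one. Indeed, by~\eqref{eq:codim}, $\chi(m,J)=1$ exactly when $m=d$ and $J=[d-1]$, or $1\le m<d$ and $J=[m-1]\cup\{m+1\}$. In both cases $\lambda(J)=\Lambda_{m-1}+\lambda_{m+1}$, and $\Delta_I$ vanishes on $Z_{I,J}$. In particular,
\begin{equation}\label{eq:kappaone}
\kappa=1\quad\Longleftrightarrow\quad\text{there is a heavy set.}
\end{equation}

\begin{thm}\label{thm:components}
Let $\K=\R$ and let $N$ be the number of heavy sets. Then $\FS$ has exactly $2^N$ path components. The minors $\Delta_I$ with $I$ heavy vanish nowhere on $\FS$, and two frames lie in the same component if and only if each of these minors has the same sign on both.
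\end{thm}

The proof rests on the fact that heavy sets must overlap almost completely. Call a family of nonempty subsets of $[n]$, each of size at most $d$, \emph{layered} if members of different sizes are nested and any two members $I,I'$ of the same size satisfy $|I\setminus I'|\le1$.

\begin{lem}\label{lem:layered}
The heavy sets form a layered family.
\end{lem}

\begin{proof}
Let $I,I'$ be heavy, of sizes $k\le k'$, and let $p=|I\setminus I'|$. By admissibility,
\[
\Lambda_{k-1}+\lambda_{k+1}+\Lambda_{k'-1}+\lambda_{k'+1}<r(I)+r(I')=r(I\cap I')+r(I\cup I')\le\Lambda_{k-p}+\Lambda_{k'+p}.
\]
The last expression is nonincreasing in $p$. If $k<k'$ and $p\ge1$, we obtain $\lambda_{k+1}<\lambda_{k'}$. If $k=k'$ and $p\ge2$, we obtain $\lambda_{k-1}+\lambda_{k+1}<\lambda_k+\lambda_{k+2}$. Both are impossible.
\end{proof}

\begin{lem}\label{lem:regions}
Let $\mathcal H$ be a layered family, and choose a sign $\varsigma_I$ for each $I\in\mathcal H$. Then the open set $\mathcal R=\{F\in\R^{d\times n}:\varsigma_I\Delta_I(F)>0\text{ for all }I\in\mathcal H\}$ is nonempty and connected.
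\end{lem}

\begin{proof}
We may assume $\mathcal H\ne\emptyset$. Suppose first that all members have the same size $k$. Only the first $k$ rows matter, so take $d=k$. We claim that either all members contain a common set $C$ of size $k-1$, or all lie in a common set $T$ of size $k+1$. This is clear if there is only one member. Otherwise let $C$ and $T$ be the intersection and union of two distinct members. A member omitting some $i\in C$ must equal $T\setminus\{i\}$. Such a member differs in two elements from any set $C\cup\{i'\}$ with $i'\notin T$, so these two kinds of member cannot both occur. This proves the claim.

In the first case, $F\mapsto F^C$ is an open map from $\mathcal R$ onto the connected space of full rank $k\times(k-1)$ matrices. Its fibers are products of open half-spaces and vector spaces, so $\mathcal R$ is nonempty and connected. In the second case the columns outside $T$ are unconstrained, and the maximal minors of $F^T$ are, up to fixed signs, the coordinates of the cross product of its rows. The cross product makes the rank $k$ matrices of size $k\times(k+1)$ a fiber bundle over $\R^{k+1}\setminus\{0\}$, with connected fiber $\operatorname{SL}(k,\R)$. The sign conditions cut out a nonempty convex subset of the base, so again $\mathcal R$ is nonempty and connected.

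In general we induct on the number of sizes that occur. Let $I_0$ be a member of the smallest size $k$, and relabel the columns so that $I_0=[k]$; this only changes the prescribed signs. Where $\Delta_{I_0}\ne0$, write
\[
F=\begin{bmatrix}X_{11}&X_{12}\\X_{21}&X_{22}\end{bmatrix},\qquad X_{11}=F^{k,I_0},\qquad Y=X_{22}-X_{21}X_{11}^{-1}X_{12},
\]
and use $(X_{11},X_{12},X_{21},Y)$ as coordinates. Each larger member $I$ contains $I_0$, and $\Delta_I(F)=\Delta_{I_0}(F)\,\Delta_{I\setminus I_0}(Y)$. So $\mathcal R$ is the product of three factors: a region in $(X_{11},X_{12})$ for the members of size $k$, the vector space of all $X_{21}$, and a region in $Y$ for the family $\{I\setminus I_0:I\in\mathcal H,\ |I|>k\}$. The last family is layered and has fewer sizes, so all three factors are nonempty and connected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Suppose $I$ is heavy of size $k$ and $\Delta_I(F)=0$. Then $J(F,I)$ has at most $k$ elements and is not $[k]$. So $\lambda(J(F,I))\le\Lambda_{k-1}+\lambda_{k+1}<r(I)$, and $F\notin\mathcal S$. Hence $\mathcal S$ lies in the disjoint union of the $2^N$ open sets $\mathcal R$ obtained by prescribing the signs of the heavy minors. By Lemmas~\ref{lem:layered} and~\ref{lem:regions}, each $\mathcal R$ is nonempty and connected. It misses the pieces of $\mathcal U$ of codimension one, since a heavy minor vanishes on each of them. So $\mathcal R\cap\mathcal S$ is obtained from $\mathcal R$ by removing a relatively closed finite union of submanifolds of codimension at least two, and is therefore nonempty and path-connected. The theorem now follows from Proposition~\ref{prop:model}.
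\end{proof}

\subsection{Consequences}

Combining Theorem~\ref{thm:connectivity} with~\eqref{eq:kappaone} gives a test that involves only $d$ inequalities.

\begin{cor}\label{cor:connected}
The following are equivalent:
\begin{enumerate}[(i)]
\item the real frame space $\FS$ is path-connected;
\item the complex frame space $\FS$ is simply connected;
\item $r_{(1)}+\dots+r_{(k)}\le\lambda_1+\dots+\lambda_{k-1}+\lambda_{k+1}$ for $k=1,\dots,d$.
\end{enumerate}
For $S=\Id_d$, condition (iii) reduces to $r_{(1)}+\dots+r_{(d)}\le d-1$. For equal norms and $n\ge d+2$, it reduces to $\lambda_2\ge(\tr S)/n$.
\end{cor}

\begin{proof}
Each of the three conditions says that $\kappa\ge2$. If $S=\Id_d$, the inequalities with $k<d$ follow from admissibility. If the norms are equal and one set of size $k$ is heavy, then all are, which Lemma~\ref{lem:layered} rules out for $2\le k\le n-2$. For $n\ge d+2$ this leaves only $k=1$.
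\end{proof}

\begin{cor}\label{cor:enp}
For equal norm Parseval frames with $n>d$, Theorem~\ref{thm:connectivity} holds with $\kappa=\min\{d,n-d\}$.
\end{cor}

\begin{proof}
For given $\ell=|J|$, the best choice is $J=[\ell]$. Put $x=d-\ell$ and $y=m-\ell$, so that $\chi=xy$, $0\le x\le d$ and $y\ge0$. The condition $md/n>\ell$ forces $x,y\ge1$ and can be rewritten as $x/d+y/(n-d)>1$. Hence $x+y>\min\{d,n-d\}$, and $xy\ge x+y-1\ge\min\{d,n-d\}$. The choices $(x,y)=(d,1)$ and $(1,n-d)$ are both allowed, so the bound is attained.
\end{proof}

The closest earlier results fit into this picture as follows.
\begin{itemize}
\item Mare~\cite[Theorem~1.1]{Mare3}, extending~\cite{CMS,Mare1}, proved that the space of real Parseval frames is connected if any $n-d$ of the $r_i$ sum to at least $1$. This is the inequality for $S=\Id_d$ in Corollary~\ref{cor:connected}, so its sufficiency is due to him. We add its necessity, and the number of components when it fails.
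\item In~\cite[Theorems~1.2 and~1.3]{Mare3}, real connectedness and complex simple connectedness are proved for equal norms and $n\ge d+2$, when the distinct eigenvalues of $S$ are $1,2,\dots,j$ and each is repeated. In that situation $\lambda_2=\lambda_1\ge(\tr S)/n$, so both results are cases of Corollary~\ref{cor:connected}.
\item The vanishing half of Theorem~\ref{thm:connectivity} uses the general position argument of~\cite[Theorem~4.5]{CNS}, which treats $S=\Id_d$ and rational $\vec r$ with a lower bound in place of $\kappa$. For real equal norm Parseval frames with $n\ge2d$ and $d>2$, the paper~\cite{BKNS} finds the first nontrivial relative homotopy group inside the Grassmannian and describes its generators, which is finer than Corollary~\ref{cor:enp} in that range.
\item For $S=\Id_2$ the heavy sets are the pairs with $r_i+r_j>1$. These are the pairs that appear in Kapovich and Millson's criterion for a planar polygon space to be disconnected~\cite{KM}.
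\end{itemize}

\section{Discussion}\label{sec:discussion}

For non-scalar $S$ and admissible $\vec r$, Theorem~\ref{thm:rotations} describes the largest unitarily invariant subset of $\Basin$, but not $\Basin$ itself. The exceptional rotations are produced by a degree argument, and we do not know whether the complement of $\Basin$ is semialgebraic. If a guarantee that can be checked on the initial matrix is needed, the flow~\eqref{eq:triangular} provides one, since it drives $E$ to zero from every point of $\mathcal S$.

The rates in Theorem~\ref{thm:main} are asymptotic. They do not bound the time that a trajectory spends near saddle points, and it would be useful to have such a bound for Gaussian initial data. We also leave open whether convergence is exponential from almost every starting point whenever $\vec r$ is in the relative interior of the admissible polytope.

Finally, Theorem~\ref{thm:connectivity} locates the first nontrivial homotopy group of $\FS$, but we have determined it only in degree zero. Computing it in general would require understanding how the largest pieces $Z_{I,J}$ of $\mathcal U$ meet, as is done for equal norm Parseval frames in~\cite{BKNS}.

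\begin{thebibliography}{99}

\bibitem{AMA} P.-A. Absil, R. Mahony and B. Andrews. Convergence of the iterates of descent methods for analytic cost functions. \emph{SIAM J. Optim.} 16 (2005).

\bibitem{BKNS} S. A. Ballas, F. Karabatman, T. Needham and C. Shonkwiler. The equal-norm Grassmannian: topology and applications to frame fields. arXiv:2610.38669.

\bibitem{Barthe} F. Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134 (1998).

\bibitem{BF} J. J. Benedetto and M. Fickus. Finite normalized tight frames. \emph{Adv. Comput. Math.} 18 (2003).

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{BH} A. Borel and A. Haefliger. La classe d'homologie fondamentale d'un espace analytique. \emph{Bull. Soc. Math. France} 89 (1961).

\bibitem{CMS} J. Cahill, D. G. Mixon and N. Strawn. Connectivity and irreducibility of algebraic varieties of finite unit norm tight frames. \emph{SIAM J. Appl. Algebra Geom.} 1 (2017).

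\bibitem{CNS} A. Caine, T. Needham and C. Shonkwiler. Optimization and the topology of spaces of Parseval frames. arXiv:2505.14860.

\bibitem{CL} P. G. Casazza and M. T. Leon. Existence and construction of finite frames with a given frame operator. \emph{Int. J. Pure Appl. Math.} 63 (2010).

\bibitem{Chu} M. T. Chu. Constructing a Hermitian matrix from its diagonal entries and eigenvalues. \emph{SIAM J. Matrix Anal. Appl.} 16 (1995).

\bibitem{Franks} C. Franks. Operator scaling with specified marginals. \emph{Proc. 50th ACM STOC} (2018).

\bibitem{HW} M. Harada and G. Wilkin. Morse theory of the moment map for representations of quivers. \emph{Geom. Dedicata} 150 (2011). arXiv:0807.4734.

\bibitem{KM} M. Kapovich and J. Millson. On the moduli space of polygons in the Euclidean plane. \emph{J. Differential Geom.} 42 (1995).

\bibitem{Kirwan} F. Kirwan. \emph{Cohomology of Quotients in Symplectic and Algebraic Geometry}. Princeton University Press, 1984.

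\bibitem{KLLR} T. C. Kwok, L. C. Lau, Y. T. Lee and A. Ramachandran. The Paulsen problem, continuous operator scaling, and smoothed analysis. \emph{Proc. 50th ACM STOC} (2018).

\bibitem{Lee} J. D. Lee, I. Panageas, G. Piliouras, M. Simchowitz, M. I. Jordan and B. Recht. First-order methods almost always avoid strict saddle points. \emph{Math. Program.} 176 (2019).

\bibitem{Loj} S. \L ojasiewicz. Sur les trajectoires du gradient d'une fonction analytique. \emph{Seminari di Geometria 1982--1983}, Universit\`a di Bologna, 1984.

\bibitem{Mare1} A.-L. Mare. Connectivity properties of the Schur--Horn map for real Grassmannians. arXiv:2309.11596.

\bibitem{Mare2} A.-L. Mare. Simply connectedness of spaces of tight frames. arXiv:2508.02484.

\bibitem{Mare3} A.-L. Mare. Flag manifolds, spaces of frames, and connectedness properties. arXiv:2609.17203.

\bibitem{MRS} P. G. Massey, N. B. Rios and D. Stojanoff. Frame completions with prescribed norms: local minimizers and applications. arXiv:1610.02378.

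\bibitem{NS} T. Needham and C. Shonkwiler. Symplectic geometry and connectivity of spaces of frames. \emph{Adv. Comput. Math.} 47 (2021).

\bibitem{Neeman} A. Neeman. The topology of quotient varieties. \emph{Ann. of Math.} 122 (1985).

\bibitem{Woodward} C. T. Woodward. Localization for the norm-square of the moment map and the two-dimensional Yang--Mills integral. arXiv:math/0404413.

\end{thebibliography}

\end{document}
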